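\documentclass[letterpaper,reqno,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}

\title[From where do two point sets look the same?]{From where do two point sets look the same?\\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 68T45}

\begin{document}

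\begin{abstract}
Two sets of $n$ ordered points in $\PP^3$ can have projectively equivalent images in two pinhole cameras. Ottaviani and Thomas determined the variety of pairs of camera centers for which this happens, for generic points and every $n$. Their proof uses moduli spaces of plane point sets, the Goepel variety and computer algebra. We give a short proof of their theorem that uses linear algebra and the definition of a blow-up, and can be checked by hand. Taking the scale factors between corresponding image points as the unknowns turns the problem into the condition that one matrix has rank at most one. The three solutions for seven points become the three roots of a $3\times3$ determinant.
\end{abstract}
\maketitle

\section{Introduction}

A {\em projective camera} is a $3\times 4$ matrix $A$ of rank three, regarded as the projection $x\mapsto Ax$ from $\PP^3$ to $\PP^2$. Its {\em center} is the point $a=\ker A$. Two cameras share a center exactly when they differ by an invertible $3\times3$ factor on the left. The center therefore determines the image of an ordered point set up to a projective transformation.

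We work over $\CC$. Take two sets of ordered points
\[
\X=\{x_1,\ldots,x_n\}\subset\PP^3,\qquad \Y=\{y_1,\ldots,y_n\}\subset\PP^3,
\]
and represent each point by a fixed vector in $\CC^4$ with the same name. Call $(a,b)$ a {\em matching pair} if $a\notin\X$, $b\notin\Y$, and the image of $\X$ from $a$ is projectively equivalent to the image of $\Y$ from $b$. Let $B$ be any camera with center $b$. The projective transformation can be absorbed into the other camera, so $(a,b)$ is a matching pair if and only if there are a camera $A$ with center $a$ and scalars $\lambda_i$ such that
\begin{align}\label{eq:match}
Ax_i=\lambda_i\,By_i\qquad (i=1,\ldots,n)
\end{align}
and none of these vectors is zero. Agarwal, Connelly, Crannell, Duff and Thomas \cite[Theorem 2]{flatland} characterized the existence of a matching pair in terms of a common lift of $\X$ and $\Y$ to $\PP^4$. Ottaviani and Thomas \cite{OT} went on to ask for all such pairs.

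\begin{question*}
What is the {\em centers-variety} of $\X$ and $\Y$, that is, the Zariski closure in $\PP^3\times\PP^3$ of the set of matching pairs?
\end{question*}

{\bf The main result.} We give a new proof of their answer. Sharper versions of its parts are stated in \S~\ref{sec:5}--\ref{sec:7}.

\begin{theorem}[{\cite[Theorem 2]{OT}}]\label{thm:main}
For generic $\X$ and $\Y$ the centers-variety is as follows.
\begin{enumerate}
\item It equals $\PP^3\times\PP^3$ for $n\le4$, and it is empty for $n\ge8$.
\item For $n=5$ it is a rational $4$-fold. The centers that match a generic $a$ sweep out one twisted cubic through $\Y$, and those that match a generic $b$ sweep out one twisted cubic through $\X$.
\item For $n=6$ it is a smooth surface, isomorphic to the blow-up of a smooth quadric at six points. Its two projections to $\PP^3$ are quadric surfaces, and either center of a matching pair determines the other.
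\item For $n=7$ it is a set of exactly three points.
\end{enumerate}
\end{theorem}

The proof in \cite{OT}, which is the only modern one known to us, compares the two images in the GIT moduli space of $n$ ordered points in $\PP^2$. For $n=5$ it uses Kapranov's description of the rational normal curves through fixed points. For $n=6$ it uses generators of the invariant ring, followed by saturation and elimination in Macaulay2. For $n=7$ it intersects two $3$-folds of degree $49$ on the Goepel variety in $\PP^{14}$, again by computer, and discards an extra intersection point that comes from the Weddle curve. None of these tools, and no result of \cite{OT}, is assumed below.

The analogous question for projections from $\PP^2$ to $\PP^1$ is Chasles's problem of homography. It was solved by Hesse \cite{Hesse} and Sturm \cite{Sturm1}, and it is treated in modern terms in \cite{flatland}. As we recall it, Sturm also studied the question in space by synthetic methods \cite{Sturm2}. We have not been able to consult that paper, and we claim no novelty for the statements in Theorem~\ref{thm:main}.

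{\bf The central tool.} Invariants eliminate the scalars $\lambda_i$ from \eqref{eq:match}. We keep the $\lambda_i$ and eliminate the cameras. A linear map $A$ satisfying \eqref{eq:match} exists exactly when the vectors $\lambda_iBy_i$ obey all the linear relations among the $x_i$. This says that a $4\times(n-4)$ matrix $M_\lambda$, linear in $\lambda$, has all its columns proportional to $b$. For $n=5$ the condition can be solved at sight. For $n=6$ it leads to a $2\times2$ determinant, which is the quadric. For $n=7$ it leads to a $3\times 3$ determinant, whose roots give the three points.

The ingredients are classical. The relations among the $x_i$ are recorded by {\em association}, also called the Gale transform \cite{DO,EP}. It appears in \cite{OT} as well, mainly for the image points, whereas we apply it to the world points. The twisted cubic of \S~\ref{sec:5} is the familiar critical curve of camera resectioning \cite{Buchanan}, \cite[Chapter 22]{HZ}. The cubic equation of \S~\ref{sec:7} is Hesse's, known in computer vision as the seven-point algorithm \cite[Chapter 11]{HZ}. Our contribution is the reduction of Theorem~\ref{thm:main} to these facts, which we also prove.

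{\bf Organization of the paper.} The matrix $M_\lambda$ is introduced in \S~\ref{sec:assoc}. In \S~\ref{sec:count} we settle $n\le4$ and explain the dimensions in Theorem~\ref{thm:main}. Five points are treated in \S~\ref{sec:5}. Six points are treated in \S~\ref{sec:6}, where the five-point case supplies the exceptional curves of the blow-up. Seven or more points are treated in \S~\ref{sec:7}.

\section{Association of ordered points in $\PP^3$}\label{sec:assoc}

\subsection{The associated vectors}
Let $n\ge5$, and assume from now on that any four of the $x_i$, and any four of the $y_i$, are linearly independent. Let $X=[x_1\,\cdots\,x_n]$. Choose an $n\times(n-4)$ matrix $G$ whose columns are a basis of $\ker X$, and call its rows $g_1^\top,\ldots,g_n^\top$. The linear relations among the $x_i$ are then exactly
\begin{align}\label{eq:relations}
\sum_{i=1}^n (g_i^\top u)\,x_i=0,\qquad u\in\CC^{n-4}.
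\end{align}
The vectors $g_i$ are {\em associated} to $\X$. Let $h_1,\ldots,h_n\in\CC^{n-4}$ be associated to $\Y$ in the same way.

The pairs $(X,G)$ of full-rank matrices with $XG=0$ form an irreducible variety, in which every full-rank $X$ and every full-rank $G$ occurs. So, for generic $\X$ and $\Y$, we may impose any finite number of nonempty Zariski open conditions on the tuples $(g_i,y_i)_{i=1}^n$, $(x_i,h_i)_{i=1}^n$ and $(g_i,h_i)_{i=1}^n$.

We also use the following remark without further mention. If the values of a regular map from an irreducible variety to a vector space span a subspace of dimension $d$, then its values at $k\le d$ generic points are linearly independent. To see this, choose the points one at a time.

\subsection{The rank-one condition}
For $\lambda\in\CC^n$ define the $4\times(n-4)$ matrix
\begin{align}
M_\lambda=\sum_{i=1}^n\lambda_i\,y_i\,g_i^\top .
\end{align}

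\begin{lemma}\label{lem:key}
Let $B$ be a camera with center $b$, and let $\lambda\in\CC^n$. There is a $3\times4$ matrix $A$ satisfying \eqref{eq:match} if and only if $\im M_\lambda\subseteq\langle b\rangle$. In that case
\begin{align}\label{eq:A}
A=B\,[\lambda_1y_1\,\cdots\,\lambda_4y_4]\,[x_1\,\cdots\,x_4]^{-1},
\end{align}
and $A$ has rank three whenever at least four of $\lambda_1,\ldots,\lambda_n$ are nonzero.
\end{lemma}

\begin{proof}
The assignment $x_i\mapsto\lambda_iBy_i$ extends to a linear map if and only if it respects \eqref{eq:relations}. This means that $\sum_i(g_i^\top u)\lambda_iBy_i=BM_\lambda u$ vanishes for all $u$, which is the stated condition. The first four equations in \eqref{eq:match} give \eqref{eq:A}. The image of $A$ contains $By_i$ whenever $\lambda_i\neq0$, and any four of the $By_i$ span $\CC^3$.
\end{proof}

Scaling $\lambda$ only scales $A$, so we regard $\lambda$ as a point of $\PP^{n-1}$. Let $e_1,\ldots,e_n$ be the coordinate points of $\PP^{n-1}$, and let $T$ be the open set where all coordinates are nonzero.

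Suppose that $n\ge6$ and that $\X,\Y$ are generic. The rank-one matrices of size $4\times(n-4)$ span a space of dimension $4(n-4)\ge n$. Hence the $n$ matrices $y_ig_i^\top$ are linearly independent, and $M_\lambda\ne0$ for all $\lambda\in\PP^{n-1}$. Put
\[
\Lambda=\{\lambda\in\PP^{n-1}:\rank M_\lambda=1\},\qquad b(\lambda)=\im M_\lambda\in\PP^3\quad(\lambda\in\Lambda).
\]
Then $\Lambda$ is closed, it contains each $e_i$, and $b(e_i)=y_i$. If $\lambda\in\Lambda$ has at least four nonzero coordinates, choose a camera $B$ with center $b(\lambda)$ and let $a(\lambda)$ be the center of the camera \eqref{eq:A}. It does not depend on the choice of $B$. Lemma~\ref{lem:key} now takes the following form.

\begin{corollary}\label{cor:key}
For $n\ge6$ and generic $\X,\Y$, the matching pairs are exactly the pairs $(a(\lambda),b(\lambda))$ with $\lambda\in\Lambda\cap T$ and $b(\lambda)\notin\Y$. \qed
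\end{corollary}

\section{A dimension count for the centers-variety}\label{sec:count}

Four or fewer points impose no condition. The argument is the standard one, also given in \cite[\S 3]{OT}.

\begin{theorem}\label{thm:4}
For $n\le4$ and generic $\X,\Y$, the centers-variety is $\PP^3\times\PP^3$.
\end{theorem}

\begin{proof}
After adding points we may assume $n=4$. If $a$ and $b$ lie off the face planes of the tetrahedra $\X$ and $\Y$, then both images are projective frames of $\PP^2$, and any two frames are projectively equivalent.
\end{proof}

\begin{remark}
For $n\ge5$, the $4\times(n-4)$ matrices of rank at most one have codimension $3(n-5)$. The expected dimension of the set of solutions $\lambda$ is therefore $(n-1)-3(n-5)=14-2n$, the number found in \cite[\S 3]{OT}. The proofs below do not use this count.
\end{remark}

\section{$n=5$}\label{sec:5}

Let $V\subset\PP^3$ be the complement of the ten planes spanned by triples of points of $\Y$.

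\begin{theorem}\label{thm:5}
For $n=5$ the centers-variety is a rational $4$-fold. For each $b\in V$ there is a twisted cubic $C_b$ through $\X$ such that $(a,b)$ is a matching pair if and only if $a\in C_b\setminus\X$. The same holds with the roles of $(\X,a)$ and $(\Y,b)$ exchanged.
\end{theorem}

We first solve \eqref{eq:match} for fixed $b$. We allow some $\lambda_i$ to vanish, because this is needed in \S~\ref{sec:6}.

\begin{proposition}\label{prop:cubic}
Let $n=5$ and let $B$ be a camera with center $b\in V$. The points $\lambda\in\PP^4$ for which \eqref{eq:match} has a solution $A$ form a line $\ell$. The matrix $A$ has rank three at every point of $\ell$, and $\lambda\mapsto\ker A$ is an isomorphism from $\ell$ onto a twisted cubic $C_b$. It sends the point where $\lambda_i=0$ to $x_i$.
\end{proposition}

\begin{proof}
Change coordinates in both copies of $\PP^3$ and rescale the vectors, which only rescales the $\lambda_i$. We may then assume that $x_i=y_i$ for all $i$, that $x_1,\ldots,x_4$ is the standard basis, and that $x_5=x_1+\cdots+x_4$. Now $M_\lambda$ is the column $(\lambda_j-\lambda_5)_{j=1}^4$. By Lemma~\ref{lem:key}, for any $b=(b_1,\ldots,b_4)\neq0$ the solutions of \eqref{eq:match} are
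\begin{align}\label{eq:five}
\lambda=(s+tb_1,\ldots,s+tb_4,\,s),\qquad A=B\diag(\lambda_1,\ldots,\lambda_4),\qquad s,t\in\CC.
\end{align}
The hypothesis $b\in V$ says that $b_1,\ldots,b_4,0$ are distinct. So at most one $\lambda_i$ vanishes at each $(s:t)\in\PP^1$, and $A$ has rank three. Its kernel is
\begin{align}\label{eq:gamma}
\gamma_b(s:t)=(b_1\lambda_2\lambda_3\lambda_4:\ b_2\lambda_1\lambda_3\lambda_4:\ b_3\lambda_1\lambda_2\lambda_4:\ b_4\lambda_1\lambda_2\lambda_3).
\end{align}
At the zero of $\lambda_i$ this point is $x_i$, for $i=1,\ldots,5$. Since the $x_i$ span $\PP^3$, the four binary cubics in \eqref{eq:gamma} are linearly independent. Hence $\gamma_b$ embeds $\PP^1$ as a twisted cubic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:5}]
For $b\in V$, the matching pairs come from the points of $\ell\cap T$, and these correspond to $C_b\setminus\X$.

By \eqref{eq:five}, the set of all matching pairs is the image under $(b,s,t)\mapsto(\gamma_b(s:t),b)$ of the open subset of $(\CC^4\setminus0)\times\CC^2$ where $b\notin\Y$ and all $\lambda_i\ne0$. So the centers-variety is irreducible. On $V$ we may normalize $b_1=1$. The same formula then embeds $V\times\PP^1$ as a closed subvariety of $\PP^3\times V$, in which the matching pairs with $b\in V$ are dense. Thus $V\times\PP^1$ is isomorphic to an open subset of the centers-variety, which is therefore a rational $4$-fold. The last claim follows by symmetry.
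\end{proof}

\section{$n=6$}\label{sec:6}

\begin{theorem}\label{thm:6}
For $n=6$ and generic $\X,\Y$, the centers-variety is a smooth surface. There are smooth quadrics $Q_\X\supset\X$ and $Q_\Y\supset\Y$ such that its first projection is the blow-up of $Q_\X$ at $\X$, and its second projection is the blow-up of $Q_\Y$ at $\Y$. In particular, either center of a matching pair determines the other.
\end{theorem}

\subsection{The quadric}

\begin{proposition}\label{prop:quadric}
For $n=6$ and generic $\X,\Y$, the map $\lambda\mapsto b(\lambda)$ is an isomorphism from $\Lambda\subset\PP^5$ onto a smooth quadric $Q_\Y\subset\PP^3$.
\end{proposition}

\begin{proof}
The map $\lambda\mapsto M_\lambda$ identifies $\CC^6$ with a subspace $W$ of the $4\times2$ matrices, cut out by two linear equations. For a rank-one matrix $bu^\top$ these equations read
\[
L(b)\,u=0,
\]
where $L(b)$ is a $2\times2$ matrix of linear forms in $b$.

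We claim that these four forms are linearly independent. Together with $\dim W=6$, this is an open condition on $(g_i,y_i)_{i=1}^6$, so one example suffices. Take $g_i=(1,s_i)$ and $y_i=(1,s_i,t_i,s_it_i)$ with $s_i,t_i$ generic. The entries of $y_ig_i^\top$ are six distinct monomials, two of which occur twice. So $W$ is the space of matrices with $m_{21}=m_{12}$ and $m_{41}=m_{32}$, and
\[
L(b)=\begin{pmatrix}b_2&-b_1\\ b_4&-b_3\end{pmatrix}.
\]
This proves the claim.

It follows that $Q_\Y=\{\det L=0\}$ is a smooth quadric and that $L(b)$ has rank exactly one at each of its points. The map $b(\cdot)$ sends $\Lambda$ into $Q_\Y$, and its inverse is the morphism $b\mapsto bu^\top\in\PP(W)$ with $u=\ker L(b)$.
\end{proof}

\subsection{The blow-up}

\begin{proof}[Proof of Theorem~\ref{thm:6}]
Let $S$ be the blow-up of the smooth surface $\Lambda$ at $e_1,\ldots,e_6$, with exceptional curves $E_1,\ldots,E_6$. By Proposition~\ref{prop:quadric}, the induced map $b\colon S\to Q_\Y$ is the blow-up at $\Y$. We show that $a(\cdot)$ extends to $S$ and that $(a,b)$ identifies $S$ with the centers-variety.

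Locally on $\Lambda$, choose the camera $B$ with center $b(\lambda)$ to be a regular function of $\lambda$. On the chart $b_4=1$, for instance, take $B=[\,I_3\mid-(b_1,b_2,b_3)^\top]$. Then $A$ is also regular, by \eqref{eq:A}.

{\em Step 1: away from the exceptional curves.} The generic vectors $g_i\in\CC^2$ are pairwise independent, and any three $y_i$ are independent. So $M_\lambda$ has rank two if exactly two or three coordinates of $\lambda$ are nonzero. Every $\lambda\in\Lambda\setminus\{e_1,\ldots,e_6\}$ therefore has at least four nonzero coordinates. By Lemma~\ref{lem:key}, $A$ has rank three on this set, and $a=\ker A$ is a morphism there.

{\em Step 2: along an exceptional curve.} After relabeling it is enough to consider $E_6$. In the chart $\lambda_6=1$ the point $e_6$ is the origin. By the definition of the blow-up, near any point of $E_6$ we can write
\[
\lambda_i=\tau\mu_i\qquad(i=1,\ldots,5),
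\]
where $\tau$ is a local equation of $E_6$ and the $\mu_i$ are regular with no common zero. The map $\mu=(\mu_1:\cdots:\mu_5)$ sends $E_6$ isomorphically onto a line in $\PP^4$, the projectivized tangent plane of $\Lambda$ at $e_6$. By \eqref{eq:A} we have $A=\tau A'$ with $A'$ regular. Dividing \eqref{eq:match} by $\tau$ gives
\[
A'x_i=\mu_i\,By_i\qquad(i=1,\ldots,5).
\]
On $E_6$ the camera $B$ is constant, and its center $y_6$ lies on no plane through three of $y_1,\ldots,y_5$. These are therefore the equations of Proposition~\ref{prop:cubic}, and the line $\mu(E_6)$ must be the line $\ell$ found there. Hence $A'$ has rank three along $E_6$. So $\ker A'$ extends the morphism $a$ across $E_6$, and it embeds $E_6$ as a twisted cubic.

{\em Step 3: the embedding.} The map $b$ identifies two points of $S$ only if they lie on the same $E_i$, and its differential kills only vectors tangent to some $E_i$. The map $a$ embeds each $E_i$. So $(a,b)\colon S\to\PP^3\times\PP^3$ is injective with injective differential. Since $S$ is projective, it is a closed embedding.

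For $\lambda\in\Lambda\cap T$ we have $b(\lambda)\ne b(e_i)=y_i$ by Proposition~\ref{prop:quadric}. By Corollary~\ref{cor:key}, the matching pairs are therefore exactly the image of $\Lambda\cap T$. This open set is dense, because $\Lambda$ is irreducible and, containing every $e_i$, lies in no coordinate hyperplane. So the image of $S$ is the centers-variety. Exchanging $\X$ and $\Y$ gives the statement about the first projection. Finally, a matching pair has $a\notin\X$ and $b\notin\Y$, and each blow-up is one-to-one over such points.
\end{proof}

\begin{remark}
The proof also yields the linear system that is computed with Macaulay2 in \cite[\S 5]{OT}. Let $L_1,L_2$ be the rulings of $Q_\Y$, where $u$ is constant on the lines of $L_2$, and let $E=\sum E_i$. Since $M_\lambda=bu^\top$, the hyperplane class of $\Lambda$ is $L_1+2L_2$. The matrices $A$ and $A'$ glue to a surjection of vector bundles
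\[
\OO_S^4\longrightarrow\bigl(\OO_S^4/b^*\OO(-1)\bigr)\otimes\OO_S(L_1+2L_2-E)
\]
with kernel $a^*\OO(-1)$. Taking determinants, $a^*\OO(1)$ has class
\[
L_1+L_2+3(L_1+2L_2-E)=4L_1+7L_2-3E.
\]
\end{remark}

\section{$n=7$ and $n\geq8$}\label{sec:7}

\begin{theorem}\label{thm:7}
For $n=7$ and generic $\X,\Y$, the set $\Lambda\cap T$ has exactly three points. They give three distinct matching pairs, and there are no others.
\end{theorem}

Before proving this we deduce the last case of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:8}
For $n\ge8$ and generic $\X,\Y$, there is no matching pair.
\end{corollary}

\begin{proof}
Fix the first seven point pairs generically. By Theorem~\ref{thm:7} they leave three possibilities for $(\lambda_1:\cdots:\lambda_7)$ and $b$. Choose $B$ in each case. Then \eqref{eq:A} fixes $A$ up to scale. In each case, the linear dependence of $Ax_8$ and $By_8$ is a proper closed condition on $(x_8,y_8)$. So the constructible set of all $(\X,\Y)$ that have a matching pair contains no nonempty open set, and hence it is not dense.
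\end{proof}

\subsection{Seven pairs of points in the plane}
The next lemma is the classical seven-point algorithm. The example in its proof is the standard Cremona transformation, whose pencil of bilinear forms also appears in \cite[\S 3]{CTV}.

\begin{lemma}\label{lem:seven}
Let $g_1,\ldots,g_7,h_1,\ldots,h_7\in\CC^3$ be generic. Up to scale, exactly three bilinear forms $F$ of rank two on $\CC^3\times\CC^3$ satisfy $F(g_i,h_i)=0$ for all $i$. For each of them, all the linear forms $F(g_i,\cdot)$ and $F(\cdot,h_i)$ are nonzero.
\end{lemma}

\begin{proof}
Consider the following conditions.
\begin{enumerate}
\item The seven equations $F(g_i,h_i)=0$ are independent, so that their solutions form a line in $\PP^8$.
\item The cubic $\det F$ has exactly three zeros on this line.
\item At each zero, $F$ has rank two and all $F(g_i,\cdot)$ and $F(\cdot,h_i)$ are nonzero.
\end{enumerate}
Together they define an open set. Indeed, (1) is a rank condition, (2) is then the nonvanishing of a discriminant, and (3) fails on the projection of a closed subset of $(\CC^3)^{14}\times\PP^8$, which is closed. So one example suffices.

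Take $g_i=(p_i,q_i,r_i)$ generic and $h_i=(1/p_i,1/q_i,1/r_i)$. The seven functions $1$, $(p/q)^{\pm1}$, $(p/r)^{\pm1}$, $(q/r)^{\pm1}$ are linearly independent. So the solutions $F$ are exactly the diagonal matrices of trace zero. The singular ones are $\diag(0,1,-1)$, $\diag(1,0,-1)$ and $\diag(1,-1,0)$, and they satisfy (3).
\end{proof}

\subsection{The three matching pairs}
We apply Lemma~\ref{lem:seven} to the vectors associated to $\X$ and $\Y$. The idea is that a common image of $\X$ and $\Y$ in $\PP^2$ amounts to a common image of the two associated sets in $\PP^1$. The step from such an image to a bilinear form is the one in \cite[Theorem 4]{flatland}.

\begin{proof}[Proof of Theorem~\ref{thm:7}]
A point $\lambda\in T$ lies in $\Lambda$ if and only if some $2\times3$ matrix $P$ of rank two satisfies
\[
0=M_\lambda P^\top=\sum_{i=1}^7y_i\,(\lambda_iPg_i)^\top .
\]
The two columns of this equation are linear relations among the $y_i$. By \eqref{eq:relations} for $\Y$, the equation holds if and only if there is a $2\times3$ matrix $R$ with
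\begin{align}\label{eq:flat}
\lambda_i\,Pg_i=Rh_i\qquad(i=1,\ldots,7).
\end{align}
The $g_i$ span $\CC^3$, and so do the $h_i$. Hence $R$ has rank two and is determined by $P$ and the vector $\lambda$. The rows of $P$ are a basis of $\ker M_\lambda$. So a point of $\Lambda\cap T$ determines $(P,R)$ up to
\begin{align}\label{eq:ambiguity}
(P,R)\mapsto(CP,\,cCR),\qquad C\in\GL(2),\ c\in\CC^*.
\end{align}
It therefore determines, up to scale, the bilinear form
\[
F(g,h)=\det[\,Pg\ \ Rh\,].
\]
This form has rank two, and $F(g_i,h_i)=0$ for all $i$ by \eqref{eq:flat}.

Conversely, every bilinear form $F$ of rank two can be written in this way. The matrix $P$ can be any matrix with kernel $\{g:F(g,\cdot)=0\}$, and then $F$ determines $R$. So $F$ up to scale determines $(P,R)$ up to \eqref{eq:ambiguity}. For each of the three forms in Lemma~\ref{lem:seven}, the vectors $Pg_i$ and $Rh_i$ are proportional and nonzero. Then \eqref{eq:flat} defines a point $\lambda\in\Lambda\cap T$, which is unchanged by \eqref{eq:ambiguity}. The two constructions are inverse to each other, so $\Lambda\cap T$ has exactly three points.

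Let $\lambda$ be one of them. The fiber of $b(\cdot)$ through $\lambda$ is
\[
\{\lambda'\in\PP^6:\im M_{\lambda'}\subseteq\langle b(\lambda)\rangle\},
\]
which is a linear space. It meets the open set $T$ in a nonempty finite set, so it is a single point. Hence the three points $b(\lambda)$ differ from each other and from every $b(e_i)=y_i$. Corollary~\ref{cor:key} completes the proof.
\end{proof}

Theorems~\ref{thm:4}, \ref{thm:5}, \ref{thm:6} and \ref{thm:7}, together with Corollary~\ref{cor:8}, prove Theorem~\ref{thm:main}.

\begin{remark}
For $n=5$ and $n=7$, centers on a line through two world points are excluded in \cite{OT} before the closure is taken. This gives the same variety. For $n=5$ the reason is that our variety is irreducible and maps onto both factors. For $n=7$, suppose that a matching pair has $a\in\langle x_1,x_2\rangle$ or $b\in\langle y_1,y_2\rangle$. Then the first two points of the common image coincide, so both inclusions hold. Project the common image from this double point. It follows that $x_3,\ldots,x_6$ projected from the line $\langle x_1,x_2\rangle$ have the same cross-ratio as $y_3,\ldots,y_6$ projected from $\langle y_1,y_2\rangle$. This is false for generic $\X$ and $\Y$.
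\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:7} computes the cameras, and its only nonlinear step is to solve the cubic $\det F=0$. For real $\X$ and $\Y$ this cubic is real, so it has a real root, and that root gives real $\lambda$, $B$ and $A$. Two generic sets of seven real points therefore always have a common image in a pair of real cameras.
\end{remark}

\end{document}
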